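\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem*{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathbb{S}^{1}}
\newcommand{\SO}{\mathrm{SO}(2)}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lam}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\sloppy

\title{Actions of the group of homeomorphisms of the circle in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, by means of cyclic spaces, the actions of the group of orientation-preserving homeomorphisms of the circle on finite-dimensional locally compact separable metrizable spaces, and hence on manifolds of any dimension. On closed $3$-manifolds we describe these actions by laminations of surfaces, and we determine the manifolds which carry one.
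\end{abstract}

\section{Introduction}

Let $G=\mathrm{Homeo}_{0}(\Sc)$ be the group of orientation-preserving homeomorphisms of $\Sc=\R/\Z$. An action of $G$ on a space $X$ is a group morphism $G\to\mathrm{Homeo}(X)$. The group $G$ is simple \cite{Fis}, so a non-trivial action is faithful. Every morphism from $G$ to a separable topological group is continuous \cite{RS}, so every action on a compact metrizable space is continuous.

Militon \cite{Mil} attached an action $\varphi_{K,\lambda}$ on the annulus $[0,1]\times\Sc$ to each compact set $K\subset[0,1]$ containing $0$ and $1$ and each choice $\lambda$ of signs on the components of $[0,1]-K$. The circles over $K$ are orbits, and over each component of $[0,1]-K$ one sees the action on ordered pairs of distinct points of the circle.

\begin{theo}[Militon \cite{Mil}, Chen--Mann \cite{CM}]
Up to conjugacy, the non-trivial actions of $G$ on the closed annulus, the torus, the disc and the sphere are the actions $\varphi_{K,\lambda}$ and those obtained from them by gluing or collapsing boundary circles.
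\end{theo}

The annulus and the torus are due to Militon. The disc and the sphere, which he left as a conjecture, are due to Chen and Mann. These authors also proved that, in any finite dimension, every non-trivial orbit is an injective image of a cover of a configuration space, and they raised the problem of how such orbits can be glued together. For the circle, their work answers this in dimension at most two.

We answer it in every dimension. Actions of $G$ on finite-dimensional compact metrizable spaces turn out to be the same thing as cyclic spaces, in the sense of Connes, subject to finiteness conditions (Theorem \ref{main}). On closed $3$-manifolds we turn this into a geometric classification in the style of Militon's (Theorem \ref{three}). We also show that a circle action on such a manifold extends to $G$ exactly when its finite stabilizers have order at most $3$ (Theorem \ref{extend}). In dimension $4$ and above the actions are still completely classified by their cyclic spaces, but we have no explicit test deciding which cyclic spaces yield manifolds.

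The cyclic category is due to Connes \cite{Con}. That $G$ acts on the realization of a cyclic set was observed by Besser, Grayson and Drinfeld (see \cite{Dri}). Dwyer, Hopkins and Kan \cite{DHK} showed that cyclic sets model circle actions up to homotopy. What we prove is a converse to the observation in \cite{Dri}, up to homeomorphism and not merely up to homotopy. We understand that actions on $3$-manifolds have also been considered by H.~Brenner. We have not been able to consult that work, which may overlap with our three-dimensional statements.

Section 2 describes the actions and states the results. Section 3 studies the orbit of a point and its closure. Sections 4 and 5 prove the general classification and the results on $3$-manifolds. The last section concerns manifolds of higher dimension; we show there that every smooth semi-free circle action on a compact manifold extends to $G$.

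\section{Description of the actions}

\subsection{Elementary actions and their gluings}

For $n\geq1$, let $Q_{n}$ be the space of non-decreasing maps $t:\Z\to\R$ with $t(i+n)=t(i)+1$, taken modulo $t\sim t+1$. A homeomorphism $f\in G$ acts on $Q_n$ by $ft=\tilde f\circ t$, where $\tilde f$ is a lift of $f$. The \emph{values} of $t$ are the points $t(i)$ of $\Sc$, and its \emph{gaps} are the numbers $a_{i}(t)=t(i+1)-t(i)$, $i\in\Z/n$. The vector $a(t)$ lies in the simplex $\Delta_{n}$ with $n$ vertices $v_{i}$, $i\in\Z/n$, and $t\mapsto(t(0),a(t))$ identifies $Q_{n}$ with $\Sc\times\Delta_{n}$. The strictly increasing maps form a dense orbit $P_{n}\subset Q_{n}$. Thus $Q_{1}$ is the circle and $Q_{2}$ is the action $a_{+}$ of \cite{Mil}. We put $b_{n}(i)=i/n$ and write $H_{n}$ for the stabilizer of $b_{n}\in P_{n}$.

Let $\Lambda(m,n)$ be the finite set of non-decreasing maps $u:\Z\to\Z$ with $u(i+m)=u(i)+n$, taken modulo $u\sim u+n$. These sets form the cyclic category. Each $u\in\Lambda(m,n)$ gives an equivariant map $Q_{n}\to Q_{m}$, $t\mapsto t\circ u$. Every $u$ is a surjection followed by an injection, and every injection has a left inverse. The invertible elements of $\Lambda(n,n)$ form a group $\Z/n$ generated by $\rho:i\mapsto i+1$. We write $u_{+}$ and $u_{-}=\rho u_{+}$ for the two elements of $\Lambda(1,2)$, with $u_{+}(0)=0$.

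A \emph{cyclic space} $Y$ is a sequence of compact metrizable spaces $Y_{n}$, $n\geq1$, with continuous maps $u_{*}:Y_{m}\to Y_{n}$ for $u\in\Lambda(m,n)$, such that $\mathrm{id}_{*}=\mathrm{id}$ and $(vu)_{*}=v_{*}u_{*}$. Since the cyclic category is self-dual, this is the usual notion with indices shifted by one. A morphism of cyclic spaces is a sequence of continuous maps commuting with the $u_{*}$.

For $k\in Y_{1}$, put $k^{\pm}=(u_{\pm})_{*}k$, and let $F(Y)=\{k\in Y_1,\ k^{+}=k^{-}\}$. Put $Y_{1}^{\circ}=Y_{1}-F(Y)$. For $n\geq2$, let $Y_{n}^{\circ}$ be the set of elements of $Y_n$ which are not of the form $u_{*}z$ with $z\in Y_{m}$, $m<n$. The elements of the sets $Y_{n}^{\circ}$ are called \emph{non-degenerate}. We say that $Y$ has \emph{rank at most} $d\geq 1$ if $Y_{n}^{\circ}$ is empty for all $n>d$. The \emph{realization} of $Y$ is
$$|Y|=\Big(\bigsqcup_{n\geq1}Y_{n}\times Q_{n}\Big)\Big/\,(u_{*}y,t)\sim(y,t\circ u),$$
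with the action $f[y,t]=[y,ft]$.

\begin{theorem}\label{main}
\begin{enumerate}
\item If $Y$ is a cyclic space of finite rank, then $|Y|$ is compact and metrizable, and $Y_{n}$ is the fixed point set of $H_{n}$ in $|Y|$. The space $|Y|$ is finite-dimensional if and only if each $Y_{n}$ is.
\item Every action of $G$ on a compact metrizable space of finite covering dimension $d$ is conjugate to the action on $|Y|$, for a cyclic space $Y$ of rank at most $\max(d,1)$.
\item If $Y$ and $Y'$ have finite rank, realization is a bijection from the morphisms $Y\to Y'$ to the continuous equivariant maps $|Y|\to|Y'|$. In particular, the two actions are conjugate if and only if $Y$ and $Y'$ are isomorphic.
\end{enumerate}
\end{theorem}

An action on a locally compact separable metrizable space $X$ is the same as an action on the one-point compactification of $X$ which fixes $\infty$, and adding this point does not raise the dimension. Such actions are therefore classified, in finite dimension, by a cyclic space $Y$ together with a point of $F(Y)$. This covers all separable metrizable manifolds, compact or not, with or without boundary.

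For the action $\varphi_{K,\lambda}$, one has $Y_{1}=K$, and $Y_{2}^{\circ}$ is the set of oriented components of $[0,1]-K$. A sequence of such components shrinking to a point $k$ may converge in $Y_2$ either to $k^{+}$ or to $k^{-}$, and $\lambda$ records which. This explains why $\lambda$ matters only up to finitely many changes, as was found in \cite{Mil}.

\subsection{Actions on closed $3$-manifolds}

Let $\Sigma$ be a compact connected surface and $F$ a union of components of $\partial\Sigma$, possibly empty. Choose a continuous function $w:\Sigma\to[0,1]$ with zero set $F$.

A \emph{labelled path} is a pair $\eps=(e,\lambda)$ where $e:[0,1]\to\Sigma$ is continuous and $\lambda\in\R$. Its \emph{reverse} $\bar\eps$ is the path $s\mapsto e(1-s)$ with label $-\lambda$. For $k\in\Sigma$, let $k^{\pm}$ be the constant path at $k$ with label $\pm w(k)$.

A \emph{labelled triangle} is a continuous map $\Delta_{3}\to\Sigma$ with a real label on each oriented side $[v_{i},v_{i+1}]$. Its three sides are thus labelled paths, and $\Z/3$ acts on labelled triangles by rotation. The \emph{flat triangles} on $\eps$ are the map $a\mapsto e(a_{1}+a_{2})$, with sides $\eps$, $e(1)^{+}$, $\bar\eps$, and its rotations. Convergence of these objects means uniform convergence of the maps together with convergence of the labels.

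A \emph{triangular lamination} $\Lam$ of $(\Sigma,F)$ consists of a closed set $K\supset F$, a set $\E$ of labelled paths (the \emph{edges}) stable under reversal, and a set $\T$ of labelled triangles stable under rotation. With $\E^{*}=\E\cup\{k^{\pm},\ k\in K\}$, we require the following.
\begin{itemize}
\item[(L1)] Edges have their endpoints in $K$, and elements of $\T$ have their sides in $\E^{*}$.
\item[(L2)] Evaluation defines a bijection
$$K\ \sqcup\ \big(\E\times(0,1)\big)/(\Z/2)\ \sqcup\ \big(\T\times\mathrm{int}\,\Delta_{3}\big)/(\Z/3)\longrightarrow\Sigma.$$
\item[(L3)] The set $\E^{*}$ is compact. Every sequence of pairwise distinct elements of $\T$ has a subsequence converging to a flat triangle on an element of $\E^{*}$.
\item[(L4)] Let $S$ be the set formed by the midpoints of the edges with $\bar\eps=\eps$ and the centres of the rotation-invariant elements of $\T$. Then $\partial\Sigma-F\subset S$ and $\overline{S}\cap F=\emptyset$.
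\end{itemize}
So $\Sigma-K$ is partitioned into open arcs and oriented open triangles. An arc may be folded in two, and a triangle may be folded in three.

An \emph{equivalence} from $\Lam$ to $\Lam'$ is a homeomorphism $h:\Sigma\to\Sigma'$ with $h(F)=F'$ and $h(K)=K'$, together with bijections $\E\to\E'$ and $\T\to\T'$, subject to three conditions.
\begin{itemize}
\item[(E1)] The bijections, extended by $k^{\pm}\mapsto h(k)^{\pm}$, commute with reversal, with rotation and with taking sides.
\item[(E2)] The map $h$ sends each edge to the corresponding edge up to an increasing reparametrization, and the image of each triangle onto the image of the corresponding triangle.
\item[(E3)] Each point of $K-F$ has a neighbourhood in which every edge has a label of the same sign as the corresponding edge.
\end{itemize}
Thus parametrizations and the function $w$ play no role, and only the signs of the labels of short edges matter.

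\begin{theorem}\label{three}
Each triangular lamination $\Lam$ of $(\Sigma,F)$ determines a non-trivial action of $G$ on a closed connected $3$-manifold $M_{\Lam}$, with $M_{\Lam}/\SO=\Sigma$ and with fixed point set $F$. Every non-trivial action of $G$ on a closed connected $3$-manifold is conjugate to one of these. Two of them are conjugate if and only if the laminations are equivalent.
\end{theorem}

The points of $K-F$, the edges and the triangles correspond to the orbits of dimension $1$, $2$ and $3$. For instance, a triangulation of a closed surface with an arbitrary orientation on each triangle gives an action with finitely many orbits on a circle bundle. A sphere made of one vertex, one folded edge and one folded triangle gives the action on the space of non-empty subsets of $\Sc$ with at most three points.

\begin{theorem}\label{extend}
An effective continuous action of $\SO$ on a closed connected $3$-manifold extends to an action of $G$ if and only if all its finite stabilizers have order at most $3$.
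\end{theorem}

\begin{corollary}\label{list}
A closed connected orientable $3$-manifold carries a non-trivial action of $G$ if and only if it is one of the following:
\begin{itemize}
\item a Seifert manifold with orientable base whose exceptional fibres all have order $2$ or $3$;
\item a connected sum of copies of $\Sc\times\mathbb{S}^{2}$, $\R\mathbb{P}^{3}$ and $L(3,1)$, with any orientations.
\end{itemize}
In particular, $\mathbb{S}^{3}$ is the only integral homology $3$-sphere on which $G$ acts non-trivially.
\end{corollary}

\section{Orbits and their closures}

In this section, $G$ acts on a compact metric space $X$. For an open interval $I\subset\Sc$, let $G^{I}$ be the group of homeomorphisms with compact support in $I$. It is simple \cite{Fis}, hence perfect. For a finite set $T\subset\Sc$, let $H_{T}$ be its pointwise stabilizer in $G$.

The \emph{support} $\supp(x)$ of a point $x\in X$ is the complement in $\Sc$ of the union of the intervals $I$ such that $G^{I}$ fixes $x$. Clearly $\supp(fx)=f(\supp(x))$. The next two lemmas amount to the orbit classification of \cite{CM} in the case of the circle. We give a short proof, which borrows the use of perfectness from \cite[Section 3]{Mil}.

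\begin{lemma}\label{fix}
A point $x$ is fixed by $H_{T}$ if and only if $\supp(x)\subset T$.
\end{lemma}

\begin{proof}
The direct implication is immediate. If $\supp(x)\subset T$, then $\Sc-T$ is covered by intervals $I\subset\Sc-T$ such that $G^{I}$ fixes $x$. By fragmentation these groups generate a dense subgroup of $H_{T}$, and the action is continuous.
\end{proof}

\begin{lemma}\label{bound}
If $\supp(x)$ has at least $n$ points, then $\dim X\geq n$.
\end{lemma}

\begin{proof}
Choose disjoint intervals $I_{1},\dots,I_{n}$ such that no $G^{I_{k}}$ fixes $x$. We construct by induction continuous flows $\phi_{k}$ in $G^{I_{k}}$ such that $x$ has discrete stabilizer for the action of $\R^{k}$ generated by $\phi_{1},\dots,\phi_{k}$. For $k=n$, a small cube of $\R^{n}$ then embeds in $X$.

Suppose that $\phi_{1},\dots,\phi_{k-1}$ are constructed and that no choice of $\phi_{k}$ works. Any $g\in G^{I_{k}}$ is the time one of a flow in $G^{I_{k}}$, because $g$ is conjugate to a translation on each component of the complement of its fixed point set. With this flow as $\phi_{k}$, the stabilizer of $x$ is a closed non-discrete subgroup of $\R^{k}$, so it contains a line. This line is not contained in $\R^{k-1}$. Hence $gx=\chi(g)x$ for some $\chi(g)\in\R^{k-1}$, well defined modulo the stabilizer of $x$. As $G^{I_{k}}$ commutes with $\R^{k-1}$, the map $\chi$ is a morphism to an abelian group, and is therefore trivial. So $G^{I_{k}}$ fixes $x$, a contradiction.
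\end{proof}

A rotation which fixes $x$ preserves $\supp(x)$. This gives the following.

\begin{corollary}\label{order}
If $\dim X=d<\infty$, each point of $X$ is either fixed by $G$ or has a stabilizer of order at most $d$ in $\SO$.
\end{corollary}

Let $X_{n}$ be the fixed point set of $H_{n}$. The following lemma controls all the ways in which an orbit can accumulate on another. Its proof is the uniform continuity argument familiar from the theory of equivariant compactifications.

\begin{lemma}\label{ext}
There is a continuous map $X_{n}\times Q_{n}\to X$, $(x,t)\mapsto x\cdot t$, such that, for each $x$, the map $t\mapsto x\cdot t$ is the unique continuous equivariant map $Q_n\to X$ sending $b_{n}$ to $x$.
\end{lemma}

\begin{proof}
For $t\in P_{n}$, let $f_{t}\in G$ be the homeomorphism whose lift sends $i/n$ to $t(i)$ and is affine on each interval $[i/n,(i+1)/n]$. Put $x\cdot t=f_{t}x$. This is equivariant in $t$ because $f_{gt}^{-1}gf_{t}\in H_{n}$.

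If $\sup_{i}|t(i)-t'(i)|\leq\delta$, then $f_{t}$ and $f_{t'}$ are uniformly $\delta$-close, so $f_{t}f_{t'}^{-1}$ is $\delta$-close to the identity. For small $\delta$, this element moves every point of $X$ by an arbitrarily small amount, and it sends $x\cdot t'$ to $x\cdot t$. Thus $t\mapsto(x\mapsto x\cdot t)$ is a uniformly continuous map from $P_{n}$ to the complete metric space $C(X_{n},X)$. It extends continuously to $Q_{n}$. Equivariance and uniqueness follow because $P_{n}=Gb_{n}$ is dense.
\end{proof}

\section{Actions on finite-dimensional spaces}

We now prove Theorem \ref{main}. We first attach a cyclic space to any action. We then study the realization of a cyclic space of finite rank, and check that the two constructions are mutually inverse.

\subsection{The cyclic space of an action}

Let $G$ act on a compact metrizable space $X$. For $u\in\Lambda(m,n)$ and $x\in X_{m}$, put $u_{*}x=x\cdot(b_{n}\circ u)$. This point lies in $X_{n}$, since $H_{n}$ fixes $b_{n}\circ u$. The uniqueness in Lemma \ref{ext} gives
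\begin{equation}\label{rel}
(u_{*}x)\cdot t=x\cdot(t\circ u)\qquad(t\in Q_{n}).
\end{equation}
Taking $t=b_{p}\circ v$ shows that $v_{*}u_{*}=(vu)_{*}$. So the spaces $X_n$ form a cyclic space $X_{\bullet}$.

\begin{lemma}\label{nondeg}
A point of $X_{n}$ is non-degenerate if and only if its support is the whole of $\frac1n\Z/\Z$.
\end{lemma}

\begin{proof}
The support is contained in $\frac1n\Z/\Z$ by Lemma \ref{fix}. For $n=1$, we have $x^{+}=x$, while $x^{-}$ is the image of $x$ under the half-turn. These points agree exactly when $\supp(x)$ is empty.

Let $n\geq2$. If $x=u_{*}z$ with $z\in X_{m}$, then $x$ is fixed by the stabilizer of $b_{n}\circ u$, so its support has at most $m$ points. Conversely, a proper subset of $\frac1n\Z/\Z$ is contained in the set of values of $s=b_{n}\circ u$ for some injective $u\in\Lambda(n-1,n)$. If $\supp(x)$ is such a subset, then $z=f_{s}^{-1}x$ lies in $X_{n-1}$ and $x=z\cdot s=u_{*}z$.
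\end{proof}

\subsection{The realization of a cyclic space}

Let $Y$ be a cyclic space of rank at most $d$. If $s\in P_{N}$ and the values of $t\in Q_{m}$ are among those of $s$, then $t=s\circ u$ for a unique $u\in\Lambda(m,N)$. The following lemma is a form of the description of the realization given in \cite{Dri}.

\begin{lemma}\label{equal}
Let $t=s\circ u$ and $t'=s\circ u'$ with $s\in P_{N}$. Then $[y,t]=[y',t']$ if and only if $u_{*}y=u'_{*}y'$.
\end{lemma}

\begin{proof}
Any two choices of $s$ are of the form $s''\circ j_{1}$ and $s''\circ j_{2}$, with $s''$ strictly increasing and $j_{1},j_{2}$ injective. The maps $(j_{i})_{*}$ are injective, because $j_{i}$ has a left inverse. Hence the condition $u_{*}y=u'_{*}y'$ does not depend on $s$, and it defines an equivalence relation on pairs $(y,t)$. This relation contains the relations defining $|Y|$ and is a consequence of them.
\end{proof}

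\begin{lemma}\label{top}
The space $|Y|$ is compact and metrizable, the map $Y_{d}\times Q_{d}\to|Y|$ is onto, and the action of $G$ on $|Y|$ is continuous.
\end{lemma}

\begin{proof}
Every $y\in Y_{n}$ is of the form $u_{*}z$ with $z\in Y_{m}$ and $m\leq d$. If $m\leq N$, choose an injection $j\in\Lambda(m,N)$ and a left inverse $c$. Then
\begin{equation}\label{up}
[z,t]=[j_{*}z,t\circ c]\qquad(z\in Y_{m},\ t\in Q_{m}).
\end{equation}
So $Y_{N}\times Q_{N}$ maps onto $|Y|$ for every $N\geq d$.

By Lemma \ref{equal}, two points $(y,t)$ and $(y',t')$ of $Y_{N}\times Q_{N}$ have the same image exactly when there are $u,u'\in\Lambda(N,2N)$ and $s\in Q_{2N}$ with $t=s\circ u$, $t'=s\circ u'$ and $u_{*}y=u'_{*}y'$. By compactness this relation is closed. The quotient $Z_{N}$ of $Y_{N}\times Q_{N}$ is therefore compact and metrizable. By (\ref{up}), the natural bijection $Z_{d}\to Z_{N}$ is continuous, hence a homeomorphism. Using (\ref{up}) again for small indices, all the maps $Y_{n}\times Q_{n}\to Z_{d}$ are continuous. Thus $|Y|=Z_{d}$ as topological spaces. Finally, $G\times Y_{d}\times Q_{d}\to G\times|Y|$ is a closed surjection, which gives the continuity of the action.
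\end{proof}

\begin{lemma}\label{recover}
The maps $y\mapsto[y,b_{n}]$ form an isomorphism from $Y$ to the cyclic space $|Y|_{\bullet}$.
\end{lemma}

\begin{proof}
These maps are continuous, take their values in $|Y|_{n}$, and are injective by Lemma \ref{equal}. Let $p=[y,t]$ be fixed by $H_{n}$, with $t\in Q_m$. Define $c\in\Lambda(m,n)$ by $c(i)=\lfloor nt(i)\rfloor$. Choose elements $h_{k}\in H_{n}$ converging pointwise to $i/n$ on each interval $[i/n,(i+1)/n)$. Then $h_{k}t\to b_{n}\circ c$, so
$$p=\lim h_{k}p=\lim\,[y,h_{k}t]=[y,b_{n}\circ c]=[c_{*}y,b_{n}].$$
The maps are thus homeomorphisms onto the spaces $|Y|_{n}$. By uniqueness in Lemma \ref{ext}, we have $[y,b_{m}]\cdot t=[y,t]$, so they commute with the $u_{*}$.
\end{proof}

\begin{lemma}\label{strata}
The set of fixed points of $G$ in $|Y|$ is $F(Y)$. Every other point can be written $[y,t]$ with $y\in Y_{n}^{\circ}$ and $t\in P_{n}$. The integer $n$ is unique, and the pair $(y,t)$ is unique up to the action of $\Z/n$ generated by $(y,t)\mapsto(\rho_{*}y,t\circ\rho^{-1})$.
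\end{lemma}

\begin{proof}
Given $(y,t)\in Y_{N}\times Q_{N}$, write $t=s\circ u$ with $s\in P_{m}$ and $m\leq N$. Then write $u_{*}y=v_{*}z$, where $v$ is injective and $z$ is non-degenerate or in $F(Y)$. We get $[y,t]=[z,s\circ v]$, and $s\circ v$ is strictly increasing. By Lemmas \ref{nondeg} and \ref{recover}, this point has empty support if $z\in F(Y)$. Otherwise its support is the set of values of $s\circ v$. This set determines $s\circ v$ up to a cyclic shift, and then $z$ is determined by Lemma \ref{equal}.
\end{proof}

The reduction in this proof uses only indices at most $N$. This has a consequence needed in Section 5.

\begin{lemma}\label{trunc}
Let $Y$ and $Y'$ have rank at most $d$, with $d\geq2$. If homeomorphisms $h_{n}:Y_{n}\to Y'_{n}$, $n\leq d$, commute with $u_{*}$ for all $u\in\Lambda(m,n)$, $m,n\leq d$, then the actions on $|Y|$ and $|Y'|$ are conjugate.
\end{lemma}

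\begin{proof}
The maps $h_{n}$ preserve non-degeneracy. So the formula $[y,t]\mapsto[h_{n}(y),t]$, applied to the normal forms of Lemma \ref{strata}, defines an equivariant bijection. By the remark above, the same formula holds on all of $Y_{d}\times Q_{d}$. The bijection is therefore continuous by Lemma \ref{top}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

In the first statement, only the assertion on dimension remains. Each $Y_{n}$ embeds in $|Y|$. Conversely, $Y_{n}^{\circ}$ is open in $Y_n$, and by Lemma \ref{strata} the map $Y_{n}^{\circ}\times P_{n}\to|Y|$ is locally injective. Hence $|Y|$ is a countable union of compact sets, each of which embeds in some $Y_{n}\times Q_{n}$ with $n\leq d$. The countable closed sum theorem then bounds its dimension.

For the second statement, let $\dim X=d$. By Lemmas \ref{bound} and \ref{nondeg}, the cyclic space $X_{\bullet}$ has rank at most $\max(d,1)$. By (\ref{rel}), the formula $[x,t]\mapsto x\cdot t$ defines a continuous equivariant map $|X_{\bullet}|\to X$.

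This map is onto. Indeed, the support of $x\in X$ is finite, so it is contained in the set of values of some $s\in P_{n}$. Then $f_{s}^{-1}x\in X_{n}$ by Lemma \ref{fix}, and $x=(f_{s}^{-1}x)\cdot s$.

It is also one-to-one. Suppose that $x\cdot t=x'\cdot t'$, and write $t=s\circ u$, $t'=s\circ u'$ with $s\in P_{N}$. Then $f_{s}(u_{*}x)=f_{s}(u'_{*}x')$ by (\ref{rel}), whence $u_{*}x=u'_{*}x'$ and $[x,t]=[x',t']$. By compactness, the map is a conjugacy.

For the third statement, identify $Y$ with $|Y|_{\bullet}$ and $Y'$ with $|Y'|_\bullet$. A continuous equivariant map $h:|Y|\to|Y'|$ sends $Y_{n}$ into $Y'_{n}$, and $h(y\cdot t)=h(y)\cdot t$ by uniqueness in Lemma \ref{ext}. So $h$ restricts to a morphism $Y\to Y'$, whose realization is $h$. Conversely, a morphism is the restriction of its realization. \qed

\section{Case of $3$-manifolds}

We use the following classical description of circle actions.

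\begin{theo}[Raymond \cite{Ray}, Orlik--Raymond; see {\cite[Chapter 1]{Orl}}]
Let $\SO$ act effectively and continuously on a closed connected $3$-manifold $M$. The set of points with non-trivial stabilizer has finitely many components. Each has an invariant closed neighbourhood of one of the following types:
\begin{enumerate}
\item[(a)] $\Sc\times\mathbb{D}^{2}$, where $\SO$ rotates the disc;
\item[(b)] the product of $\Sc$ with a M\"obius band, where $\SO$ rotates the band;
\item[(c)] $(\mathbb{D}^{2}\times\Sc)/(\Z/n)$, where $\Z/n$ acts faithfully by rotations on each factor and $\SO$ rotates the second one.
\end{enumerate}
The orbit space is a compact surface, whose boundary is the image of the components of types (a) and (b). If $M$ is orientable and there is a fixed point, then $M$ is a connected sum of copies of $\Sc\times\mathbb{S}^{2}$ and of one lens space of order $n$ for each component of type (c). All such connected sums occur.
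\end{theo}

We also use Gleason's theorem \cite{Gle}: a free continuous action of $\SO$ on a metrizable space is a locally trivial principal bundle.

\subsection{Labelled simplices}

Fix $\Sigma$, $F$ and $w$ as in Section 2.2. For $u\in\Lambda(m,n)$, let $u^{\sharp}:\Delta_{n}\to\Delta_{m}$ be the affine map $a(t)\mapsto a(t\circ u)$. For $p\in\Lambda(n,1)$, the map $p^{\sharp}$ is simply a vertex of $\Delta_{n}$. Let $\D_{n}$ be the space of pairs $(\sigma,\ell)$, where $\sigma:\Delta_{n}\to\Sigma$ is continuous and $\ell:\Lambda(n,2)\to\R$ satisfies
$$\ell(\rho c)=-\ell(c)\quad(c\in\Lambda(n,2)),\qquad\ell(u_{+}p)=w(\sigma(p^{\sharp}))\quad(p\in\Lambda(n,1)).$$
The formula $u_{*}(\sigma,\ell)=(\sigma\circ u^{\sharp},\ c\mapsto\ell(cu))$ gives $\D$ the structure of a cyclic space, except that the $\D_n$ need not be compact. In low degrees we recover the objects of Section 2.2.

First, $\D_{1}=\Sigma$. Next, identify $\Delta_{2}$ with $[0,1]$ by the coordinate $a_{1}$. Then $\D_{2}$ is the space of labelled paths, the label being $\ell(\mathrm{id})$. The map $\rho_{*}$ is reversal, and the two meanings of $k^{\pm}$ agree.

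Define $c_{0}\in\Lambda(3,2)$ by $c_{0}(i)=i$ for $i=0,1,2$, and put $c_{i}=c_{0}\rho^{-i}$. Every element of $\Lambda(3,2)$ is one of the $c_{i}$, one of the $\rho c_{i}$, or of the form $u_{\pm}p$. Hence $\D_{3}$ is the space of labelled triangles, and the sides of $\tau$ are the $(c_{i})_{*}\tau$.

Finally, define $j\in\Lambda(2,3)$ by $j(0)=0$, $j(1)=1$. Then $j^{\sharp}(a)=(a_{0},a_{1}+a_{2})$ and
$$c_{0}j=\mathrm{id},\qquad c_{1}j=u_{+}p\ \text{ with }p^{\sharp}=v_{1},\qquad c_{2}j=\rho.$$
So $j_{*}\eps$ is the flat triangle with sides $\eps$, $e(1)^{+}$, $\bar\eps$. Every injection in $\Lambda(2,3)$ is obtained from $j$ by composing with powers of $\rho$ on both sides.

\subsection{From a lamination to an action}

Let $\Lam$ be a triangular lamination, and let $\T^{*}$ be the union of $\T$ and of the flat triangles on elements of $\E^{*}$. By (L3), the set $\T^{*}$ is compact. Let $Y_{n}\subset\D_{n}$ be the union of the sets $u_{*}\T^{*}$, $u\in\Lambda(3,n)$. This defines a cyclic space $Y$ of rank at most $3$. By (L1) and Section 5.1,
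$$Y_{1}=K,\qquad Y_{2}=\E^{*},\qquad Y_{3}=\T^{*}.$$
By (L2), no edge is constant and no element of $\T$ is flat. Hence $F(Y)=F$, $Y_{2}^{\circ}=\E$ and $Y_{3}^{\circ}=\T$. We put $M_{\Lam}=|Y|$.

The formula $\pi[(\sigma,\ell),t]=\sigma(a(t))$ defines a continuous map $\pi:M_{\Lam}\to\Sigma$ which is invariant under rotations. By Lemma \ref{strata} and (L2), it induces a bijection $M_{\Lam}/\SO\to\Sigma$, which is a homeomorphism. In particular $M_\Lam$ is connected. Lemma \ref{strata} also shows that a point $[y,t]$, with $y\in Y_{n}^{\circ}$ and $t\in P_{n}$, is fixed by a non-trivial rotation exactly when $n\in\{2,3\}$, $\rho_{*}y=y$ and $a(t)$ is the centre of $\Delta_{n}$. These are the points over $S$. So $F\cup S$ is the image of the union of the fixed point sets of the rotations of order $2$ and $3$, and it is closed.

Let us check that $M_{\Lam}$ is a closed $3$-manifold. By (L4), the open set $\Sigma-(F\cup S)$ is a surface without boundary. Over it, $\pi$ is a principal circle bundle, whose total space is a $3$-manifold. Any point over $S$ can be moved into this total space by an element of $G$, chosen so as to make its gaps unequal. So $M_{\Lam}$ is a manifold near such a point as well.

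It remains to consider a component $C$ of $F$. By (L4), it has a closed collar $A$ disjoint from $S$ and from the other components of $\partial\Sigma$. The bundle over $A-C$ has a section, since $H^{2}(A-C;\Z)=0$. This section extends continuously to $A$, because $\pi$ is proper and is one-to-one over $C$. Thus $\pi^{-1}(A)$ is obtained from $A\times\SO$ by collapsing the circles over $C$, and is a solid torus with core $C$.

\subsection{From an action to a lamination}

Let $G$ act non-trivially on a closed connected $3$-manifold $M$, and let $Y=M_{\bullet}$. By Theorem \ref{main}, we have $M=|Y|$ and $Y$ has rank at most $3$. The action of $\SO$ is effective, so $\pi:M\to\Sigma=M/\SO$ has a compact surface as its target. By Corollary \ref{order}, the groups $G$ and $\SO$ have the same fixed points. Their image $F$ is therefore a union of components of $\partial\Sigma$. Choose $w$.

The elements $k^{\pm}$, $k\in Y_{1}$, form two closed copies of $Y_{1}$ in $Y_{2}$, which meet along $F(Y)$. So $k^{\pm}\mapsto\pm w(\pi(k))$ is well defined and continuous. Extend it to $\lambda_{0}:Y_{2}\to\R$ by Tietze's theorem, and put $\lambda=\frac12(\lambda_{0}-\lambda_{0}\circ\rho_{*})$. We obtain a morphism $\Phi:Y\to\D$ by setting
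$$\Phi(y)=(\sigma_{y},\ c\mapsto\lambda(c_{*}y)),\qquad\text{where }\sigma_{y}(a(t))=\pi(y\cdot t).$$
Let $K=\Phi(Y_{1})$, $\E=\Phi(Y_{2}^{\circ})$ and $\T=\Phi(Y_{3}^{\circ})$. Then $\E^*=\Phi(Y_2)$ is compact and (L1) holds.

Dividing the decomposition of Lemma \ref{strata} by $\SO$ gives a bijection
$$Y_{1}\ \sqcup\ \big(Y_{2}^{\circ}\times(0,1)\big)/(\Z/2)\ \sqcup\ \big(Y_{3}^{\circ}\times\mathrm{int}\,\Delta_{3}\big)/(\Z/3)\longrightarrow\Sigma.$$
Evaluating at a point other than the centre of the simplex, we see that $\Phi$ is injective on $Y_{1}$, $Y_{2}^{\circ}$ and $Y_{3}^{\circ}$. This proves (L2).

The orbit of a point $y\in Y_{3}^{\circ}$ is the image of the $3$-manifold $P_{3}$ under a locally injective map, so it is open in $M$ by invariance of domain. It meets $Y_{3}$ in at most three points, by Lemma \ref{strata}. Hence $y$ is isolated in $Y_{3}$. A sequence of distinct elements of $Y_{3}^{\circ}$ can thus accumulate only on degenerate elements, and these are sent by $\Phi$ to flat triangles. This proves (L3).

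As in Section 5.2, the set $S$ is the image of the points with finite non-trivial stabilizer in $\SO$. So (L4) follows from Raymond's theorem.

We have built a triangular lamination $\Lam$, whose cyclic space is $\Phi(Y)$. The morphism $\Phi:Y\to\Phi(Y)$ is bijective on $F(Y)$ and on non-degenerate elements. By Lemma \ref{strata}, its realization $M\to M_{\Lam}$ is bijective, and is therefore a conjugacy.

\subsection{Conjugacy classes}

Suppose that the actions on $M_{\Lam}$ and $M_{\Lam'}$ are conjugate. The conjugacy induces a homeomorphism $h:\Sigma\to\Sigma'$ and an isomorphism $y\mapsto y'$ of the cyclic spaces, such that the map underlying $y'$ is $h$ composed with the map underlying $y$. Conditions (E1) and (E2) follow. If (E3) failed at $k\in K-F$, we would find edges $\eps_{i}$ shrinking to $k$ such that the labels of $\eps_{i}$ and $\eps'_{i}$ do not have the same sign. A subsequence converges to $k^{+}$ or to $k^{-}$, and then $\eps'_{i}$ converges to $h(k)^{+}$ or to $h(k)^{-}$ respectively. Since $w(k)$ and $w'(h(k))$ are positive, this is a contradiction.

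Conversely, consider an equivalence, and write $\eps\mapsto\eps'$ and $\tau\mapsto\tau'$ for its bijections. We will apply Lemma \ref{trunc}.

\begin{lemma}
The bijection $\E^{*}\to\E'^{*}$ is continuous.
\end{lemma}

\begin{proof}
Let $\eps_{i}\to\eps$. By compactness, it suffices to show that if $\eps'_{i}\to\eta$, then $\eta=\eps'$. By (E2), the paths $\eta$ and $\eps'$ have the same image.

If $\eps=k^{\pm}$, then $\eta$ is $h(k)^{+}$ or $h(k)^{-}$. These coincide if $k\in F$. Otherwise (E3) shows that $\eta=\eps'$.

If $\eps$ is an edge, (L2) shows that $\eta$ is $\eps'$ or its reverse. Suppose that $\eta\neq\eps'$. Then $\eps'$ differs from its reverse, so its path $e'$ is injective on $(0,1)$. Write $h\circ e_{i}=e'_{i}\circ\phi_{i}$ and $h\circ e=e'\circ\phi$, with $\phi_{i}$ and $\phi$ increasing homeomorphisms. Along a subsequence, $\phi_{i}(1/3)$ and $\phi_{i}(2/3)$ converge to numbers $s_{1}\leq s_{2}$. In the limit,
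$$e'(\phi(1/3))=e'(1-s_{1}),\qquad e'(\phi(2/3))=e'(1-s_{2}).$$
These two points are not in $K'$. So $\phi(1/3)=1-s_{1}\geq1-s_{2}=\phi(2/3)$, which is absurd.
\end{proof}

A flat triangle is determined by its three sides. This is clear if it is constant. Otherwise it has exactly one constant side, whose position tells us which rotation of $j_{*}\eps$ it is. We may therefore extend $\tau\mapsto\tau'$ to a bijection $\T^{*}\to\T'^{*}$, by sending each rotation of $j_{*}\eps$ to the same rotation of $j_{*}\eps'$. This bijection commutes with taking sides.

It is also continuous. By (L3), the elements of $\T$ are isolated in $\T^{*}$. If $\tau_{i}$ converges to a flat triangle $\tau$, then no element of $\T$ occurs infinitely often in the sequence, so any accumulation point of $(\tau'_{i})$ is flat. By the lemma, such a point has the same sides as $\tau'$, and so it equals $\tau'$.

We have obtained homeomorphisms $Y_{n}\to Y'_{n}$ for $n\leq3$. They commute with reversal, rotation, endpoints, sides, $k\mapsto k^{\pm}$ and $j_{*}$. These operations generate all the maps $u_*$ between indices at most $3$, as one sees by writing $u$ as a surjection followed by an injection. Lemma \ref{trunc} provides the conjugacy, and Theorem \ref{three} is proved. \qed

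\subsection{Extension of circle actions}

\begin{proof}[Proof of Theorem \ref{extend}]
The condition is necessary by Corollary \ref{order}. For the converse, we build actions on blocks and glue them along tori.

Call an action \emph{split} if it is conjugate to the action on the second factor of a product $Z\times\Sc$. By Theorem \ref{main} and Lemma \ref{strata}, an action on a compact manifold is split as soon as every point has a one-point support. The support is then a continuous equivariant map $\theta$ to $\Sc$.

The models (a) and (b) carry actions of $G$ which extend the circle action and are split on the boundary. Indeed, $G$ acts on the disc by coning, and on the M\"obius band $Q_{2}/(\Z/2)$.

For the model (c), let the \emph{cap} be the mapping cylinder of $Q_{2}\to Q_{1}$, $t\mapsto t(0)$. Let $W_{2}$ be obtained by attaching two caps to $Q_{2}$, along $t\mapsto t$ and $t\mapsto t\circ\rho$. Let $W_{3}$ be obtained by attaching three caps to $Q_{3}$, along the maps $t\mapsto t\circ c_{i}$. The group $G$ acts on $W_{n}$, and $\SO$ acts freely. The orbit space of a cap is a cone on a segment, so $W_{n}/\SO$ is a closed disc. Hence $W_{n}$ is a solid torus. Its boundary consists of circular orbits, so it is split.

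The map $t\mapsto t\circ\rho$ extends to an action of $\Z/n$ on $W_{n}$ which permutes the caps and commutes with $G$. It induces a rotation of order $n$ of the disc, and it acts on the central fibre as the rotation of angle $1/n$. Since the disc retracts equivariantly to its centre, $W_{n}/(\Z/n)$ is a model of type (c). For $n=2,3$, all faithful actions of $\Z/n$ by rotations of the disc are conjugate, possibly by a reflection. So every model of type (c) with $n\leq3$ carries an extension which is split on the boundary.

The block $W_{2}$ itself will serve to correct the Euler class. View it as $Q_{2}\times[0,1]$, where $(t,0)$ is collapsed to $t(0)$ and $(t,1)$ to $t(1)$. The function $\psi(t,s)=(1-s)t(0)+s\,t(1)$ modulo $1$ is a trivialization of the circle bundle $W_{2}$. On the boundary, $\psi-\theta$ equals $0$ where $t(1)=t(0)$, and equals $s$ where $t(1)=t(0)+1$. It thus has degree $\pm1$ on the boundary of the disc. So the Euler number of $W_{2}$ relative to $\theta$ is $\pm1$.

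Now let $M$ be as in the theorem. Put the above actions on disjoint model neighbourhoods of the components of the set of points with non-trivial stabilizer. The closure of the rest of $M$ is a principal circle bundle over a compact connected surface $\Sigma_{0}$, trivialized on the boundary by the maps $\theta$. The obstruction to extending this trivialization lies in $H^{2}(\Sigma_{0},\partial\Sigma_{0};\Z)$, a cyclic group generated by the class of a small disc.

Over such a disc, we may identify the bundle with $W_{2}$, using either orientation of the disc. Removing the disc, and using the map $\theta$ of $W_2$ on the new boundary torus, changes the obstruction by a generator of either sign. After finitely many such steps the obstruction vanishes. The remaining bundle is then a product $\Sigma_{1}\times\Sc$ whose second coordinate is $\theta$ on the boundary. The split action on this product agrees with the actions on the blocks along their boundaries. Together they form the required extension.
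\end{proof}

\begin{proof}[Proof of Corollary \ref{list}]
Effective circle actions without fixed points on closed orientable $3$-manifolds correspond to Seifert fibrations with orientable base. Those with fixed points are described by Raymond's theorem. The list therefore follows from Theorem \ref{extend}.

The only homology sphere of the second kind is $\mathbb{S}^{3}$. The exceptional fibres of a Seifert homology sphere have pairwise coprime orders, and its base is a sphere. Here there are thus at most two such fibres, so the manifold is a lens space, hence $\mathbb{S}^{3}$.
\end{proof}

\section{Case of manifolds of higher dimension}

Recall that an action of $\SO$ is \emph{semi-free} if it is free outside its fixed point set. Such actions provide many manifolds of every dimension on which $G$ acts. The idea of encoding a circle bundle by cyclic orders on the simplices of its base appears in the work of Mn\"ev \cite{Mne}.

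\begin{theorem}
Every smooth semi-free action of $\SO$ on a compact manifold $M$ extends to an action of $G$.
\end{theorem}

\begin{proof}
Let $\pi:M\to\Sigma$ be the orbit map and $F$ the image of the fixed point set. By \cite{Ill}, the space $\Sigma$ has a triangulation in which $F$ is a subcomplex. After a barycentric subdivision, $F$ is a full subcomplex. Let $B$ be the union of the simplices disjoint from $F$. We first extend the action on the principal bundle $P=\pi^{-1}(B)$.

Cover $B$ by the interiors of finitely many compact sets $A_{\alpha}$ with $\SO$-equivariant maps $\zeta_{\alpha}:\pi^{-1}(A_{\alpha})\to\Sc$. The differences $\zeta_{\alpha}-\zeta_{\beta}$ are uniformly continuous functions on $A_{\alpha}\cap A_{\beta}$. There is an integer $N$ such that $B$ has subdivisions of arbitrarily small mesh in which each vertex has fewer than $N$ neighbours: embed $B$ in a simplex and use Freudenthal's edgewise subdivisions. Take one so fine that the closed star of each vertex $v$ lies in some $A_{\alpha(v)}$, and that each $\zeta_{\alpha}-\zeta_{\beta}$ oscillates by less than $1/N$ on each star.

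We choose successively constants $\gamma_{v}\in\frac1N\Z/\Z$ and put $z_{v}=\zeta_{\alpha(v)}+\gamma_{v}$. We require that, for adjacent vertices $v$ and $v'$, the function $z_{v}-z_{v'}$ does not vanish on the intersection of their stars. This is possible, because each neighbour already treated excludes at most one value of $\gamma_{v}$.

Let $\sigma$ be a simplex of the subdivision with $n$ vertices. For $p\in\pi^{-1}(\sigma)$, the points $z_{v}(p)$, $v\in\sigma$, are distinct, and by connectedness their cyclic order does not depend on $p$. Numbering the vertices in this order identifies $\sigma$ with $\Delta_{n}$ and turns these points into an element $z\in P_{n}$. Let $\Psi_{\sigma}(p)$ be the element $t\in Q_{n}$ whose gaps $a_{i}$ are the barycentric coordinates of $\pi(p)$ and which satisfies
$$\sum_{i=0}^{n-1}a_{i}\Big(\frac{t(i)+t(i+1)}{2}-z(i)\Big)=0.$$
The map $\Psi_{\sigma}:\pi^{-1}(\sigma)\to Q_{n}$ commutes with rotations and covers the identification of $\sigma$ with $\Delta_{n}$, so it is a homeomorphism.

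The terms of the sum are $n$-periodic in $i$, and the $i$-th one disappears when $a_{i}=0$. Hence renumbering the vertices cyclically, or passing to a face, changes $\Psi_{\sigma}$ only by a map $t\mapsto t\circ u$. Such maps commute with $G$. The actions of $G$ transported from the spaces $Q_{n}$ therefore glue to an action on $P$. Each of its orbits projects into an open simplex of $B$.

If $F$ is empty we are done. Otherwise, $\Sigma$ is a subcomplex of the join $F*B$. Let $M'$ be its preimage in $F*P$. The group $G$ acts on $F*P$, trivially on $F$, and it preserves $M'$. Over $\Sigma-F$, the space $M'$ is the pull-back of $P$ under the deformation retraction $\Sigma-F\to B$ along the join segments. So $M'$ and $M$ are isomorphic principal bundles over $\Sigma-F$. Both projections to $\Sigma$ are proper and are one-to-one over $F$. The isomorphism thus extends to a homeomorphism $M'\to M$ commuting with $\SO$.
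\end{proof}

We end with the limits of these results. First, the bound of Corollary \ref{order} is not sufficient for a circle action to extend in dimension $4$. Take a Seifert manifold with a circle action having an exceptional fibre of order $4$, and multiply it by a circle with the trivial action. In an extension to $G$, a point with stabilizer $\Z/4$ would have a support of four points, hence an open orbit $P_{4}/(\Z/4)$. In this orbit the points with stabilizer $\Z/4$ form a circle, whereas in the product they form a torus.

Second, we do not give an analogue of conditions (L1)--(L4) in dimension $4$ or more. Let $Y$ have finite rank, and let $\Sigma_{\mathrm{free}}$ be the space of free $\SO$-orbits in $|Y|$. The argument of Section 5.2 shows that $|Y|-F(Y)$ is an $m$-manifold if and only if $\Sigma_{\mathrm{free}}\times\R$ is one. On the other hand, $G$ acts on $Z\times\Sc$ for every space $Z$. A complete test would therefore have to recognize the spaces whose product with a line is a manifold, and from dimension $3$ on these need not be manifolds themselves.

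Finally, finite dimension cannot be dropped from the second statement of Theorem \ref{main}. The space of non-empty closed subsets of $\Sc$ is compact and metrizable, and it contains points with infinite support.

\end{document}
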